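# A short proof of the large-time asymptotics of the dissipative Timoshenko system

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Chen found the optimal $L^2$ growth rates $t^{3/4}$ and $t^{1/4}$, and the asymptotic profiles, of the displacement and rotation angle of a damped Timoshenko beam on the line. We give a short self-contained proof that never computes a characteristic root of the system. It rests on the energy inequality, one polynomial identity and one commutator. For unequal wave speeds we recover Chen's theorems in full. For equal speeds the original statements omit a hypothesis. We prove that it is necessary, and obtain the conclusions for all data for which they can hold. We also treat the semilinear application.

## 1. Introduction

Let $a>0$ and consider, for $x\in\mathbb R$ and $t>0$,

$$
w_{tt}-(w_x-\psi)_x=0,\qquad \psi_{tt}-a^2\psi_{xx}-(w_x-\psi)+\psi_t=0, \tag{1}
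$$

with data $(w,w_t,\psi,\psi_t)|_{t=0}=(w_0,w_1,\psi_0,\psi_1)\in (L^1)^4$. We write $\hat f(\xi)=\int e^{-ix\xi}f\,dx$. The solution is defined by solving the Fourier-transformed equations for each $\xi$.

### Notation

Constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $a$ and on the exponents $\ell,p$ below. They may change from line to line. We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm, and put

$$
P_f=\int f\,dx,\qquad Q_f=\int xf\,dx,\qquad \|f\|_{L^{1,j}}=\int(1+|x|)^j|f|\,dx,\qquad \mathcal H^k=H^k\times H^{k-1}.
$$

Let $h$ solve $h''+h'+a^2h=0$ with $h(0)=0$ and $h'(0)=1$. Then

$$
|h(\tau)|+|h'(\tau)|\lesssim e^{-c\tau}\qquad(\tau\ge0). \tag{2}
$$

Define $G$ by $\hat G(t,\xi)=g(t,\xi):=\xi^{-2}h(\xi^2t)$. For $a>1/2$ we have $h(\tau)=e^{-\tau/2}\sin(c_a\tau)/c_a$ with $c_a=\sqrt{a^2-1/4}$, so $G$ is the diffusion plate function of [1]. The profiles are

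$$
w^{\rm pf}=P_{w_1}G-(Q_{w_1}+P_{\psi_0+\psi_1})\,G_x,\qquad \psi^{\rm pf}=P_{w_1}G_x .
$$

For $\ell\ge0$ set

$$
d=1,\quad \varepsilon_\ell(t)=t^{-\ell/2}\quad\text{if }a\ne1;\qquad\qquad d=0,\quad \varepsilon_\ell(t)=e^{-ct}\quad\text{if }a=1 .
$$

The data are measured by

$$
\begin{aligned}
M&=\|w_0\|_{L^1}+\|w_1\|_{L^1}+\|\psi_0\|_{L^1}+\|\psi_1\|_{L^1},\\
W_\ell&=\|(w_0,w_1)\|_{\mathcal H^{\ell}}+\|(\psi_0,\psi_1)\|_{\mathcal H^{\ell-d}},\\
\Psi_\ell&=\|(w_0,w_1)\|_{\mathcal H^{\ell-d}}+\|(\psi_0,\psi_1)\|_{\mathcal H^{\ell}}.
\end{aligned}
$$

### The main theorem

**Theorem 1.** *Let $a>0$, $\ell\ge0$ and $t\ge1$. Each inequality below is asserted whenever its right side is finite.*

*(i) If $W_0<\infty$, then*

$$
\|w(t)\|\lesssim t^{3/4}M+\varepsilon_0(t)W_0,\qquad \lim_{t\to\infty}t^{-3/4}\|w(t)\|=\|G(1)\|\,|P_{w_1}|,
$$

$$
\|w(t)-w^{\rm pf}(t)\|\lesssim t^{-1/4}\big(M+\|w_1\|_{L^{1,2}}+\|\psi_0+\psi_1\|_{L^{1,1}}\big)+\varepsilon_\ell(t)W_\ell .
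$$

*(ii) If $\Psi_0<\infty$, then*

$$
\|\psi(t)\|\lesssim t^{1/4}M+\varepsilon_0(t)\Psi_0,\qquad \lim_{t\to\infty}t^{-1/4}\|\psi(t)\|=\|G_x(1)\|\,|P_{w_1}|,
$$

$$
\|\psi(t)-\psi^{\rm pf}(t)\|\lesssim t^{-1/4}\big(M+\|w_1\|_{L^{1,1}}\big)+\varepsilon_\ell(t)\Psi_\ell .
$$

The constants $\|G(1)\|$ and $\|G_x(1)\|$ are finite and positive. The limits therefore give the optimal lower bounds $\|w(t)\|\gtrsim t^{3/4}|P_{w_1}|$ and $\|\psi(t)\|\gtrsim t^{1/4}|P_{w_1}|$ for large $t$.

### Previous work

Ide, Haramoto and Kawashima [4] proved the sharp pointwise Fourier estimate for the energy variables $(w_t,\ w_x-\psi,\ \psi_t,\ a\psi_x)$. Mori and Kawashima [5] refined the Lyapunov function. That estimate does not directly bound $w$ or $\psi$ in $L^2$, because division by $\xi$ creates a non-integrable singularity.

The rates and profiles in Theorem 1 are due to Chen [1, Theorems 2.1 and 2.2], for $a>1/2$. Chen's proof reduces (1) to a fourth-order equation and studies its four characteristic roots in three frequency zones. It expands the roots at zero and at infinity, and solves a $4\times4$ Vandermonde system by Cramer's rule. It then tracks cancellations among the determinants, separately for $w$ and $\psi$.

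The later paper [2] treats the undamped system and revisits the damped one, again through the characteristic roots. We know of no other proof.

### What is new

**The proof.** Sections 2 and 3 contain the whole proof of Theorem 1, including the known energy estimate. Two observations replace the spectral analysis.

* For $|\xi|\le1$, a corrected displacement solves the equation of $g$, up to a term controlled by the energy. The result for $\psi$ follows at once from $\psi=w_x-(w_x-\psi)$.
* For $|\xi|\ge1$ and $a\ne1$, the gain of one derivative between $w$ and $\psi$ holds because $e^{tA}$ commutes with $A^2$, where $A$ is the matrix of the system.

There are no root expansions, determinants or intermediate zone. The upper and lower bounds come from one change of variables.

**The exact hypothesis at equal speeds.** For $a\neq1$, Theorem 1 contains Theorems 2.1 and 2.2 of [1], with the same data spaces and rates.

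For $a=1$, the embedding $L^1\subset H^{-1}$ gives $W_0=\Psi_0\lesssim M+\|w_0\|+\|\psi_0\|$. So we add exactly one hypothesis to [1, Theorem 2.1], namely $\psi_0\in L^2$, and one to [1, Theorem 2.2], namely $w_0\in L^2$. The added norm is multiplied by $e^{-ct}$, and this term is eventually smaller than $t^{-1/4}M$. The inequalities of [1] then hold verbatim for $t\ge T$, with $T$ depending on the data.

**Without these hypotheses the statements in [1] are false for $a=1$.** Section 4 shows that, for every datum allowed in [1] that violates the added hypothesis, the norm being estimated is infinite for almost every $t$. The same distinction between equal and unequal speeds appears in the data spaces that [2] uses for the undamped system.

## 2. Three lemmas on an ordinary differential equation

Fix $\xi\ne0$, and let primes denote $t$-derivatives. Put $u=\hat w$, $v=-i\hat\psi$ and $s=\xi u-v$. Then (1) becomes

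$$
u''+\xi^2u=\xi v,\qquad v''+v'+(1+a^2\xi^2)v=\xi u. \tag{3}
$$

The vector $X=(q,s,y,r):=(u',\,s,\,v',\,a\xi v)$ satisfies

$$
q'=-\xi s,\qquad s'=\xi q-y,\qquad y'=s-y-a\xi r,\qquad r'=a\xi y. \tag{4}
$$

The first lemma is the estimate of [4]. We prove it by the Lyapunov method of [4, 5].

**Lemma 1 (energy).** *Let $\sigma=\xi^2/(1+\xi^2)$, $\mu=1+(1-a^2)^2\xi^2$ and $\rho=\sigma/\mu$. Every solution of (4) satisfies $|X(t)|\lesssim e^{-c\rho t}|X(0)|$ for $t\ge0$.*

*Proof.* The coefficients are real, so we may assume that $X$ is real. By (4),

$$
\begin{aligned}
(|X|^2)'&=-2y^2,\\
(ys-aqr)'&=s^2-y^2-ys+(1-a^2)\xi qy,\\
(qs-yr)'&=\xi(q^2+ar^2-s^2-ay^2)-rs+y(r-q).
\end{aligned}
$$

Let

$$
F=\Big(2+\frac1{2a}\Big)(ys-aqr)+\frac{\xi}{1+\xi^2}(qs-yr).
$$

We have

$$
\frac{|\xi|}{1+\xi^2}\le\sqrt\sigma\le1,\qquad \sqrt\sigma\,|rs|\le\frac a2\sigma r^2+\frac{s^2}{2a},\qquad |(1-a^2)\xi|\lesssim\sqrt{\sigma\mu}.
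$$

Using these, and then Young's inequality, we get

$$
\begin{aligned}
F'&\ge s^2+\sigma q^2+\tfrac a2\sigma r^2-C|y|\big(|y|+|s|+\sqrt{\sigma\mu}\,|q|+\sqrt\sigma\,|r|\big)\\
&\ge c\sigma|X|^2-C\mu y^2 .
\end{aligned}
$$

Also $|F|\lesssim|X|^2$ and $\mu\geq1$. For a large constant $N$, the function $L=N\mu|X|^2-F$ is therefore comparable to $\mu|X|^2$ and satisfies $L'\le-c\sigma|X|^2$. Hence $L'\le-c\rho L$, and the lemma follows. ∎

The next lemma is the main step. The corrected unknown $z$ in its proof is analogous to the familiar unknown $u+u_t$ for the damped wave equation. Put

$$
b(\xi)=\hat w_1-i\xi(\hat\psi_0+\hat\psi_1).
$$

**Lemma 2 (low frequencies).** *For $0<|\xi|\le1$ and $t\ge0$,*

$$
|\hat w-gb|+|\hat\psi-i\xi g\,\hat w_1|\lesssim Me^{-c\xi^2t}.
$$

*Proof.* Here $\rho\gtrsim\xi^2$ and $|X(0)|\lesssim M$. Since $u'=q$, $u''=-\xi s$ and $\xi^2u=\xi s+r/a$, Lemma 1 gives

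$$
|u''|+|u'|+\xi^2|u|+|s|\lesssim Me^{-c\xi^2t}. \tag{5}
$$

Eliminating $v$ from (3) gives $D(\partial_t)u=0$, where

$$
D(\lambda)=\lambda^4+\lambda^3+\big(1+(1+a^2)\xi^2\big)\lambda^2+\xi^2\lambda+a^2\xi^4 .
$$

Multiplying out verifies the identity

$$
\begin{aligned}
&(\lambda^2+\xi^2\lambda+a^2\xi^4)\,\big(\lambda^2+(1-\xi^2)\lambda+1+a^2\xi^2\big)\\
&\qquad=D(\lambda)+\xi^4\big[(a^2-1)\lambda^2+a^2(2-\xi^2)\lambda+a^4\xi^2\big].
\end{aligned} \tag{6}
$$

Thus $z:=u''+(1-\xi^2)u'+(1+a^2\xi^2)u$ solves

$$
z''+\xi^2z'+a^2\xi^4z=\xi^4f,\qquad f:=(a^2-1)u''+a^2(2-\xi^2)u'+a^4\xi^2u .
$$

Both $f$ and $z-u$ are combinations of $u''$, $u'$ and $\xi^2u$ with bounded coefficients. By (5),

$$
|f|+|z-u|\lesssim Me^{-c\xi^2t}. \tag{7}
$$

From $u''=\xi v-\xi^2u$ and $u'''=\xi v'-\xi^2u'$ we read off

$$
z(0)=O(M),\qquad z'(0)=u'(0)+\xi v(0)+\xi v'(0)+O(\xi^2M)=b+O(\xi^2M).
$$

Variation of constants gives

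$$
z(t)-gb=(h+h')(\xi^2t)\,z(0)+h(\xi^2t)\,\frac{z'(0)-b}{\xi^2}+\xi^2\int_0^th\big(\xi^2(t-\tau)\big)f(\tau)\,d\tau .
$$

By (2) and (7), the right side is $O\big(M(1+\xi^2t)e^{-c\xi^2t}\big)$. This is $O(Me^{-c\xi^2t})$ after decreasing $c$. By (7) we may replace $z$ by $u=\hat w$, which proves the first bound.

Finally, $\hat\psi=i\xi u-is$, so

$$
\hat\psi-i\xi g\,\hat w_1=i\xi(u-gb)-is+h(\xi^2t)(\hat\psi_0+\hat\psi_1).
$$

Each term on the right is $O(Me^{-c\xi^2t})$. ∎

The last lemma uses a standard principle of matrix perturbation theory (compare [3]): a matrix that almost commutes with a diagonal matrix almost preserves its eigenspaces.

**Lemma 3 (high frequencies).** *Let $\alpha=|\hat w_0|+|\hat w_1|/|\xi|$ and $\beta=|\hat\psi_0|+|\hat\psi_1|/|\xi|$. For $|\xi|\ge1$ and $t\ge0$,*

$$
|\hat w|\lesssim e^{-c\rho t}\big(\alpha+|\xi|^{-d}\beta\big),\qquad |\hat\psi|\lesssim e^{-c\rho t}\big(\beta+|\xi|^{-d}\alpha\big).
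$$

*Proof.* Write (4) as $X'=AX$. Split $X$ into $X_1=(q,s)$ and $X_2=(y,r)$, and split $S=e^{tA}$ into the corresponding $2\times2$ blocks $S_{jk}$. Lemma 1 says that $|S|\lesssim e^{-c\rho t}$.

By (4), $A^2=-\xi^2\Lambda+O(|\xi|)$ with $\Lambda=\operatorname{diag}(1,1,a^2,a^2)$. Since $S$ commutes with $A^2$,

$$
(1-a^2)\begin{pmatrix}0&S_{12}\\-S_{21}&0\end{pmatrix}=\Lambda S-S\Lambda=O\big(|S|/|\xi|\big).
$$

Hence $|S_{12}|+|S_{21}|\lesssim|\xi|^{-d}e^{-c\rho t}$ when $a\neq1$. When $a=1$ this bound is just Lemma 1.

Now $|X_1(0)|\lesssim|\xi|\alpha+\beta$ and $|X_2(0)|\lesssim|\xi|\beta$. Therefore

$$
|X_1(t)|\lesssim|\xi|e^{-c\rho t}\big(\alpha+|\xi|^{-d}\beta\big),\qquad |X_2(t)|\lesssim|\xi|e^{-c\rho t}\big(\beta+|\xi|^{-d}\alpha\big).
$$

The lemma follows from $v=r/(a\xi)$ and $u=(s+v)/\xi$. ∎

## 3. Proof of Theorem 1

For $|\xi|\ge1$ we have $\rho\gtrsim|\xi|^{-2d}$, so $e^{-c\rho t}\lesssim\varepsilon_\ell(t)|\xi|^\ell$. In the same region, (2) gives $|gb|+|\xi g\hat w_1|\lesssim Me^{-c\xi^2t}$. Since $\|e^{-c\xi^2t}\|=Ct^{-1/4}$, Lemmas 2 and 3 yield

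$$
\|\hat w-gb\|\lesssim t^{-1/4}M+\varepsilon_\ell(t)W_\ell,\qquad \|\hat\psi-i\xi g\hat w_1\|\lesssim t^{-1/4}M+\varepsilon_\ell(t)\Psi_\ell . \tag{8}
$$

*Growth.* The substitution $\eta=\sqrt t\,\xi$ gives

$$
\|gb\|=t^{3/4}\big\|g(1,\eta)\,b(\eta/\sqrt t)\big\|,\qquad \|\xi g\hat w_1\|=t^{1/4}\big\|\eta\, g(1,\eta)\,\hat w_1(\eta/\sqrt t)\big\| .
$$

By (2) and $h(0)=0$, we have $|g(1,\eta)|\lesssim e^{-c\eta^2}$. For $t\ge1$, both $b(\eta/\sqrt t)$ and $\hat w_1(\eta/\sqrt t)$ are bounded by $M(1+|\eta|)$, and both tend to $P_{w_1}$ as $t\to\infty$.

The two norms on the right are therefore $O(M)$. By dominated convergence they tend to $|P_{w_1}|\,\|g(1,\eta)\|$ and $|P_{w_1}|\,\|\eta g(1,\eta)\|$. Together with (8) for $\ell=0$ and Plancherel's theorem, this proves the upper bounds and the limits.

*Profiles.* The inequalities $|e^{-i\theta}-1|\le|\theta|$ and $|e^{-i\theta}-1+i\theta|\le\theta^2$ give

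$$
\begin{aligned}
|gb-\widehat{w^{\rm pf}}|&\le\xi^2|g|\,\big(\|w_1\|_{L^{1,2}}+\|\psi_0+\psi_1\|_{L^{1,1}}\big),\\
|i\xi g\hat w_1-\widehat{\psi^{\rm pf}}|&\le\xi^2|g|\,\|w_1\|_{L^{1,1}} .
\end{aligned}
$$

Since $\|\xi^2g\|=\|h(\xi^2t)\|=Ct^{-1/4}$, the two profile estimates follow from (8). ∎

This completes the proof of the main theorem. The remaining two sections are complements.

## 4. At equal speeds the added hypotheses are necessary

**Proposition 2.** *Let $a=1$ and $k\ge0$. Let the data be in $L^1$, with both pairs $(w_0,w_1)$ and $(\psi_0,\psi_1)$ in $\mathcal H^{k-1}$; for $k=0$ the latter condition is automatic. If $(w_0,w_1)\in\mathcal H^k$ and $(\psi_0,\psi_1)\notin\mathcal H^k$, then $w(t)\notin H^k$ for almost every $t>0$. The same holds with $w$ and $\psi$ interchanged.*

*Proof.* We work on $\Omega=\{|\xi|\ge1\}$. Let $f=u$ for the first assertion and $f=v$ for the second. We show that $|\xi|^kf(t)\notin L^2(\Omega)$ for almost every $t$.

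By Lemma 3 and linearity, we may assume that the pair lying in $\mathcal H^k$ is zero. Then (3) gives

$$
D(\partial_t)f=0,\qquad f(0)=f'(0)=0,\qquad f''(0)=\xi\gamma_0,\qquad f'''(0)=\xi^2\gamma_1 .
$$

Here $\gamma=(\gamma_0,\gamma_1)$ equals $\big(v(0),\,v'(0)/\xi\big)$ in the first case and $\big(u(0),\,(u'(0)-u(0))/\xi\big)$ in the second. In both cases $\gamma$ is bounded on $\Omega$, and

$$
|\xi|^{k-1}\gamma\in L^2(\Omega),\qquad |\xi|^k\gamma\notin L^2(\Omega). \tag{9}
$$

Let $\omega_\pm=(1\pm i\sqrt3)/2$. For $a=1$ there is an exact factorization

$$
D(\lambda)=(\lambda^2+\omega_+\lambda+\xi^2)(\lambda^2+\omega_-\lambda+\xi^2).
$$

So $f_\pm:=f''+\omega_\mp f'+\xi^2f$ solves $f_\pm''+\omega_\pm f_\pm'+\xi^2f_\pm=0$. Explicitly,

$$
f_\pm=e^{-\omega_\pm t/2}\Big(\xi\gamma_0\cos\nu_\pm t+\big(\xi^2\gamma_1+(\omega_\mp+\tfrac12\omega_\pm)\xi\gamma_0\big)\frac{\sin\nu_\pm t}{\nu_\pm}\Big),
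$$

where $\nu_\pm=\xi\big(1-\omega_\pm^2/(4\xi^2)\big)^{1/2}=\xi+O(|\xi|^{-1})$. Write $O_t$ when the constant may depend on $t$. Then

$$
f_\pm'+\omega_\pm f_\pm=\xi^2e^{-\omega_\pm t/2}(\gamma_1\cos\xi t-\gamma_0\sin\xi t)+O_t(|\xi||\gamma|).
$$

The definition of $f_\pm$ gives $(f_+'+\omega_+f_+)-(f_-'+\omega_-f_-)=i\sqrt3\,\xi^2f$. Hence

$$
f=\frac2{\sqrt3}\,e^{-t/4}\sin\Big(\frac{\sqrt3\,t}4\Big)\,(\gamma_0\sin\xi t-\gamma_1\cos\xi t)+O_t\big(|\gamma|/|\xi|\big). \tag{10}
$$

Suppose that $|\xi|^kf(t)\in L^2(\Omega)$ for a set of times of positive measure. By (9) and (10), there is a set $E$ of finite positive measure on which

$$
\int_\Omega|\xi|^{2k}\,|\gamma_0\sin\xi t-\gamma_1\cos\xi t|^2\,d\xi
$$

is a bounded function of $t$. By the Riemann–Lebesgue lemma,

$$
\int_E|\gamma_0\sin\xi t-\gamma_1\cos\xi t|^2\,dt\ge\tfrac14|E|\,|\gamma|^2
$$

for all large $|\xi|$. Tonelli's theorem now gives $|\xi|^k\gamma\in L^2(\Omega)$, which contradicts (9). ∎

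The case $k=0$ is the necessity claimed in the introduction. For example, the data

$$
w_0=\psi_1=0,\qquad w_1=e^{-x^2},\qquad \psi_0=x^{-1/2}\mathbf 1_{(0,1)}
$$

satisfy every hypothesis of [1, Theorem 2.1] for $a=1$, yet $w(t)\notin L^2$ for almost every $t$. The discrepancy comes from Propositions 3.2 and 3.4 of [1]. They assert the gain $|\xi|^{-1}$ of Lemma 3 also for $a=1$, which (10) rules out.

## 5. The semilinear application

Let $a=1$, and put $|\psi|^p$ on the right side of the second equation in (1). Racke and Said-Houari [6] proved small-data global existence for $p>12$. Chen [1, Theorem 2.3] reached $p>3$ by a contraction argument in time-weighted norms, which we follow.

Let $(w_{\rm lin},\psi_{\rm lin})$ be the linear solution with the given data. Let $(K^w(t)f,K^\psi(t)f)$ be the linear solution with data $(0,0,0,f)$. As in [1], a solution of the semilinear problem means a solution of

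$$
\psi=\psi_{\rm lin}+\int_0^tK^\psi(t-\tau)|\psi(\tau)|^p\,d\tau,\qquad w=w_{\rm lin}+\int_0^tK^w(t-\tau)|\psi(\tau)|^p\,d\tau. \tag{11}
$$

Put $I_k=M+\|w_1\|_{L^{1,1}}+W_k$.

**Theorem 3.** *Let $a=1$, $p>3$ and $P_{w_1}=0$, and let $I_1$ be sufficiently small. Then (11) has a unique solution in $C([0,\infty);H^1\times H^1)$, and*

$$
\|\partial_x^kw(t)\|\lesssim(1+t)^{\frac14-\frac k2}I_1,\qquad \|\partial_x^k\psi(t)\|\lesssim(1+t)^{-\frac14-\frac k2}I_1\qquad(k=0,1).
$$

*Suppose also that $(w_0,w_1)\in\mathcal H^2$. Then $w\in C([0,\infty);H^2)$ if and only if $(\psi_0,\psi_1)\in\mathcal H^2$. In that case*

$$
\|\partial_x^2w(t)\|\lesssim(1+t)^{-3/4}I_1+e^{-ct}I_2 .
$$

In [1] the $H^2$ assertion is made for $(\psi_0,\psi_1)\in\mathcal H^1$, so it needs this correction. The other assertions of [1, Theorem 2.3] hold here under weaker hypotheses.

*Proof.* Since $P_{w_1}=0$, we have $|b|+|\hat w_1|\lesssim|\xi|I_0$. Also $|h(\tau)|\lesssim\sqrt\tau\,e^{-c\tau}$. For $|\xi|\le1$, Lemma 2 therefore gives

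$$
(1+t)^{-1/2}|\hat w_{\rm lin}|+|\hat\psi_{\rm lin}|\lesssim I_0\,e^{-c\xi^2t}.
$$

Combining this with Lemma 3, we obtain for $t\ge0$ and $k=0,1,2$

$$
(1+t)^{-1/2}\|\partial_x^kw_{\rm lin}\|+\|\partial_x^k\psi_{\rm lin}\|\lesssim(1+t)^{-\frac14-\frac k2}I_0+e^{-ct}I_k. \tag{12}
$$

When $I_k<\infty$, the linear solution is continuous in $H^k$, by dominated convergence. These facts apply to $K^wf$ and $K^\psi f$, for which $I_1\lesssim\|f\|_{L^1\cap L^2}$ and $I_2\lesssim\|f\|_{L^1\cap H^1}$.

Let $Z$ be the Banach space of $\psi\in C([0,\infty);H^1)$ for which

$$
\|\psi\|_Z=\sup_{t\geq0}\big((1+t)^{1/4}\|\psi\|+(1+t)^{3/4}\|\psi_x\|\big)<\infty .
$$

From $\|\psi\|_{L^\infty}^2\le\|\psi\|\|\psi_x\|$ we get $\|\psi(t)\|_{L^\infty}\le(1+t)^{-1/2}\|\psi\|_Z$. For $\psi,\phi$ in the ball of radius $R$ in $Z$, Hölder's inequality then gives

$$
\begin{aligned}
\big\||\psi|^p-|\phi|^p\big\|_{L^1\cap L^2}&\lesssim(1+t)^{-\frac{p-1}2}R^{p-1}\|\psi-\phi\|_Z,\\
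\big\||\psi|^p\big\|_{L^1\cap H^1}&\lesssim(1+t)^{-\frac{p-1}2}R^p .
\end{aligned} \tag{13}
$$

Since $(p-1)/2>1$, splitting the integral at $t/2$ shows that

$$
\int_0^t(1+t-\tau)^{-\theta}(1+\tau)^{-\frac{p-1}2}\,d\tau\lesssim(1+t)^{-\theta}\qquad\text{for }\theta\in\{-\tfrac14,\tfrac14,\tfrac34\}. \tag{14}
$$

Consider the map on this ball defined by the first equation of (11). By (12)–(14), its values have norm at most $CI_1+CR^p$, and its Lipschitz constant is at most $CR^{p-1}$. For $R=2CI_1$ small, it is a contraction of the ball into itself. This gives $\psi$ and its bounds. Uniqueness in $C([0,T];H^1)$ follows from Gronwall's inequality, since $\psi\mapsto|\psi|^p$ is Lipschitz from bounded sets of $H^1$ to $L^1\cap L^2$.

The second equation of (11) defines $w$. By (12)–(14), $w-w_{\rm lin}\in C([0,\infty);H^2)$ and

$$
\|\partial_x^k(w-w_{\rm lin})\|\lesssim(1+t)^{\frac14-\frac k2}I_1^p\qquad(k=0,1,2).
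$$

The bounds on $w$ and the "if" statement now follow from (12). The "only if" statement is Proposition 2 with $k=2$, applied to $w_{\rm lin}$. ∎
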